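\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\par\smallskip{\bf Proof.}}{\hfill$\Box$\par\medskip}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\Uk}{U_q\mathfrak{k}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\uD}{\underline{\Delta}}
\newcommand{\uS}{\underline{S}}

\title{\bf QUANTUM BOUNDED SYMMETRIC DOMAINS:\\ INTEGRAL CALCULUS ON THE CLOSED DOMAIN}
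\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Shklyarov, Sinel'shchikov and Vaksman proved that the finite functions in the
quantum matrix ball carry a positive invariant integral, given by a q-trace in
the Fock representation \cite[Theorem 9.2]{SSV}. That theorem was later
extended, with a uniqueness statement, to all irreducible bounded symmetric
domains \cite{SV2,V}. It concerns the open domain. Here we treat the closed
domain, for all Cartan types including the two exceptional ones.

Let $r$, $p$, $a$ be the rank, the genus and the root multiplicity of the
domain, and put
$$\lambda_k=p-1-(k-1)a/2,\qquad k=1,\ldots,r.$$
We construct an algebra of finite functions on each of the $r$ boundary strata
and find all integrals that are covariant with a real weight $\lambda$;
weight $0$ means invariance. The interior carries such an integral for every
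$\lambda$, and the $k$-th boundary stratum carries one exactly when
$\lambda=\lambda_k$. Each is unique up to a constant, positive and explicit
(Theorem \ref{main}). The polynomial algebra has a non-zero non-negative
$\lambda$-covariant integral if and only if $\lambda>p-1$ or
$\lambda\in\{\lambda_1,\ldots,\lambda_r\}$ (Theorem \ref{range}). For matrix
balls, existence was known for $\lambda>p-1$ \cite{SSV2} and for
$\lambda=\lambda_r$ \cite{V2}.

Two more theorems are proved for all types. The Fock representation is faithful
on the universal enveloping $C^*$-algebra (Theorem \ref{fock}), and the smallest
stratum is the Shilov boundary in Arveson's sense (Theorem \ref{shilov}). For
square matrices these are the main results of Giselsson \cite{G} and of
Bershtein, Giselsson and Turowska \cite{BGT}, who also survey the earlier
special cases. For symmetric $2\times2$ matrices see \cite{JT}.

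The ground field is $\C$, and $q\in(0,1)$ is arbitrary. Section 2 lists what we
take from \cite{SV1,SV2,V}. The standard facts on braidings and compact quantum
groups that we use are stated in the Appendix as (A1)--(A5).

\section{The covariant $*$-algebra $\Pol(\mathfrak{p}^-)_q$}

Let $\mathfrak g$ be a simple complex Lie algebra and $\alpha_0$ a simple root
with coefficient 1 in the maximal root. It determines a grading
$\mathfrak g=\mathfrak p^-\oplus\mathfrak k\oplus\mathfrak p^+$ and a bounded
symmetric domain $\mathbb D\subset\mathfrak p^-$ of dimension $d$. Normalize the
scalar product by $(\alpha_0,\alpha_0)=2$. Let $\Phi_c$, $\Phi_n$ be the sets of
positive roots of $\mathfrak k$ and of roots of $\mathfrak p^+$. Let $\rho$,
$\rho_c$ be the half sums of $\Phi_c\cup\Phi_n$ and of $\Phi_c$.

Let $\gamma_1,\ldots,\gamma_r\in\Phi_n$ be the strongly orthogonal long roots,
starting from the maximal root $\gamma_1$. By Moore's theorem \cite{M}, the
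non-zero projections of $\Phi_c$ onto their span are $(\gamma_i-\gamma_j)/2$,
$i<j$, and $\gamma_i/2$, with multiplicities $a$ and $b$. The projections of
$\Phi_n$ are $\gamma_i$, $(\gamma_i+\gamma_j)/2$ and $\gamma_i/2$, with
multiplicities $1$, $a$, $b$. (If $r=1$, put $a=2$.) With $p=(r-1)a+b+2$ this
gives $\lambda_r=d/r$ and
\begin{equation}\label{rho}
(2\rho_c,\gamma_i)=a(r+1-2i)+b,\qquad(2\rho,\gamma_i)=2(p-1)-2a(i-1).
\end{equation}

Let $\Lambda_0$ be the set of partitions $\bn=(n_1\ge\ldots\ge n_r\ge0)$, and
$\be_i$ the unit vectors. Put
$$t=q^a,\qquad\gamma_\bn=\sum_in_i\gamma_i,\qquad
x_i(\bn)=q^{2n_i}t^{r-i},\qquad\sigma_{ij}=q^{2(j-1)}t^{1-i}.$$
We write $(i,j)\in\bn$ if $1\le j\le n_i$. Note that $x_1(\bn)<\ldots<x_r(\bn)$.

The Hopf $*$-algebra $U_q\mathfrak g$ is that of \cite{SV2}, with our $q$ equal
to $q_{l_0}$ there. Thus $\Delta E_i=E_i\otimes1+K_i\otimes E_i$ and
$\Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i$. The generators attached to
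$\alpha_0$ are $E_0,F_0,K_0$, and $K_\eta$ acts on the weight $\zeta$ by
$q^{(\eta,\zeta)}$. The subalgebra $\Uk$ is generated by all $K_i^{\pm1}$ and by
$E_i,F_i$, $i\ne0$. Unless stated otherwise, the words module, morphism and
invariant refer to $\Uk$.

Write $\Pol=\Pol(\mathfrak p^-)_q$ and $\cP=\C[\mathfrak p^-]_q$. They are
$U_q\mathfrak g$-module algebras with the following properties
(\cite[\S2]{SV2}, \cite[\S\S3.3--3.5]{V}; for matrices, \cite{SSV}).

\smallskip
(P1) The graded algebra $\cP=\bigoplus\cP_j$ is generated by $V=\cP_1$, and
$\dim\cP_j=\binom{d+j-1}{j}$. One has $\cP=\bigoplus_{\bn\in\Lambda_0}\cP_\bn$,
where $\cP_\bn\subset\cP_{|\bn|}$ is simple with highest weight $\gamma_\bn$.
The weights of $V$ are the roots in $\Phi_n$, with multiplicity one, and $F_0$
does not annihilate the lowest weight vector.

(P2) Let $\overline\cP=\{f^*|\,f\in\cP\}$. The multiplication $\mu$ gives a
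bijection $\cP\otimes\overline\cP\to\Pol$. Let $\langle f,g\rangle$ be the
constant term of $g^*f$ in this decomposition. With $\check R$ the braiding (A1)
of $\Uk$-modules,
\begin{equation}\label{wick}
v^*w=\mu\check R(v^*\otimes w)+\langle w,v\rangle,\qquad v,w\in V.
\end{equation}

(P3) The invariant form $\langle\cdot,\cdot\rangle$ on $\cP$ is positive
definite. The action of $\Pol$ on $\cP\simeq\Pol/\Pol\cdot\overline V$ extends
to a faithful $*$-representation $T_F$ by bounded operators in the completion
$\mathcal H$ of $\cP$. This is the Fock representation.

\smallskip
Let $P_\bn$ be the orthogonal projection onto $\cP_\bn$. Fix an orthonormal
weight basis $\{z_\beta\}_{\beta\in\Phi_n}$ of $V$ and put $z=z_{\alpha_0}$.
Iteration of (\ref{wick}) gives $v^*g=\mu\check R(v^*\otimes g)+T_F(v^*)g$ for
$g\in\cP$. Since $z^*$ is a highest weight vector, (A1) yields
\begin{equation}\label{low}
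z^*g=(K_0g)z^*+T_F(z^*)g,\quad g\in\cP;\qquad\text{in particular,}\quad
z^*z=q^2zz^*+1.
\end{equation}

\begin{proposition}\label{inner}
There is $\kappa\ne0$ such that $E_0f=\kappa\,(zf-(K_0f)z)$ for all $f\in\Pol$.
\end{proposition}

\begin{proof}
Both $E_0$ and $X:f\mapsto zf-(K_0f)z$ obey the rule
$X(fg)=X(f)g+(K_0f)X(g)$. By (\ref{low}),
$Xz_\beta^*=-q^{-2}\delta_{\beta\alpha_0}$. By (P1), $E_0z_\beta^*$ is a
constant which is non-zero only for $\beta=\alpha_0$. So $X'=E_0-\kappa X$
annihilates $\overline V$ for some $\kappa\ne0$. Applying $X'$ to (\ref{wick})
gives $T_F(v^*)X'w=0$ for all $v,w\in V$. Hence $X'w\in\cP_2$ is orthogonal to
$V\cdot V=\cP_2$. Thus $X'$ vanishes on all generators.
\end{proof}

\section{The braided antipode}

Let $\Psi$ be the inverse braiding (A1), and $\mu_j:V^{\otimes j}\to\cP_j$ the
multiplication.

\begin{lemma}\label{nich}
$\cP$ is the Nichols algebra (A3) of $(V,\Psi)$, and its comultiplication $\uD$
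is the adjoint of $\mu:\cP\otimes\cP\to\cP$.
\end{lemma}

\begin{proof}
Move $v^*$ through $w_1\cdots w_j$ by (\ref{wick}). In the term where $v^*$ is
absorbed by $w_i$, it is braided past $w_1,\ldots,w_{i-1}$ and then paired with
$w_i$. The pairing is a morphism. So by naturality we may instead bring $w_i$ to
the first place by $\Psi_1\cdots\Psi_{i-1}$. Hence
$$\sum_\beta z_\beta\otimes T_F(z_\beta^*)\mu_j\xi=
(1\otimes\mu_{j-1})(1+\Psi_1+\ldots+\Psi_1\cdots\Psi_{j-1})\xi,\qquad
\xi\in V^{\otimes j}.$$
The left hand side is the adjoint of $\mu:V\otimes\cP_{j-1}\to\cP_j$ applied to
$\mu_j\xi$. By induction $\mu_j^*\mu_j$ is the symmetrizer $\mathfrak S_j$, so
$\ker\mu_j=\ker\mathfrak S_j$. Since
$\mathfrak S_{j+k}=(\mathfrak S_j\otimes\mathfrak S_k)\mathrm{Sh}_{jk}$ and
$\mu_j^*\otimes\mu_k^*$ is injective, the $(j,k)$-component of
$\mu^*\mu_{j+k}$ is $(\mu_j\otimes\mu_k)\mathrm{Sh}_{jk}$. This is the
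definition of $\uD$.
\end{proof}

Let $\uS$ be the antipode of this Nichols algebra and $\tau=(-1)^{\deg}\uS$.
Then $\tau|_V=1$ and
\begin{equation}\label{anti}
\tau\mu=\mu\Psi(\tau\otimes\tau).
\end{equation}

\begin{proposition}\label{tau}
$\tau$ acts on $\cP_\bn$ as the scalar $\tau_\bn=\prod_{(i,j)\in\bn}\sigma_{ij}$.
\end{proposition}

\begin{proof}
$\tau$ is a morphism, so it is scalar on $\cP_\bn$. Let $N=|\bn|$. By
(\ref{anti}), $\tau\mu_N=\mu_N\Psi_{w_0}$, where $\Psi_{w_0}$ is the half twist.
By (A2) and (\ref{rho}), $\tau_\bn^2=q^e$ with
$$e=(\gamma_\bn,\gamma_\bn+2\rho_c)-N(\gamma_1,\gamma_1+2\rho_c)
=\sum_i\bigl(2n_i(n_i-1)-2a(i-1)n_i\bigr).$$
So $\tau_\bn=\pm\prod\sigma_{ij}$. To find the sign, let $q$ vary in $(0,1]$.
By (A2) the operators $\mathfrak S_N$ and $\Psi_{w_0}$ depend continuously on
$q$, and by (P1) the rank of $\mathfrak S_N$ is constant. So the eigenvalues of
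$\Psi_{w_0}$ on $V^{\otimes N}/\ker\mathfrak S_N$ vary continuously. They are
real and non-zero, and equal 1 at $q=1$. Hence they are positive.
\end{proof}

The multiplicity of $\cP_\bm$ in $V\otimes\cP_\bn$ is at most that of the weight
$\gamma_\bm-\gamma_\bn$ in $V$. The only roots of $\Phi_n$ in
$\sum\mathbb Z\gamma_i$ are the $\gamma_i$. So this multiplicity is at most 1,
and it vanishes unless $\bm=\bn+\be_i$ for some $i$. Now (\ref{anti}) and
Proposition \ref{tau} give

\begin{corollary}\label{pieri}
$V\cP_\bn$ and $\cP_\bn V$ lie in $\sum_i\cP_{\bn+\be_i}$. On both
$V\otimes\cP_\bn$ and $\cP_\bn\otimes V$,
$$P_{\bn+\be_i}\,\mu\Psi=t^{1-r}x_i(\bn)\,P_{\bn+\be_i}\,\mu,\qquad
t^{1-r}x_i(\bn)=\sigma_{i,n_i+1}.$$
\end{corollary}

For endomorphisms of the module $\cP$ put $\phi*\psi=\mu(\phi\otimes\psi)\uD$.
This product is associative, with unit $P_0$.

\begin{proposition}\label{conv}
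The product $*$ is commutative. For $u\in\C$, the operator
$(u^{\deg}\tau)*\id$ acts on $\cP_\bn$ as $\prod_{(i,j)\in\bn}(1+u\sigma_{ij})$.
\end{proposition}

\begin{proof}
Endomorphisms are scalar on each $\cP_\bn$, so they commute with $\uS$. By (A3),
$\uS(\phi*\psi)=(\psi*\phi)\uS$. This proves commutativity.

Put $\phi=u^{\deg}\tau$ and $G=\phi*\id$. For $f\in\cP$, $v\in V$, one has
$\uD(fv)=\uD(f)(1\otimes v)+\uD(f)(v\otimes1)$ in the braided tensor product.
The first summand contributes $G(f)v$ to $G(fv)$. In the second, $v$ is braided
past the right leg of $\uD f$. By (\ref{anti}), applying $\phi$ braids it past
the left leg too and produces a factor $u$. By naturality the contribution is
$u\,\mu\Psi(Gf\otimes v)$. Thus $G\mu=\mu(1+u\Psi)(G\otimes1)$ on
$\cP\otimes V$. Since $V$ generates $\cP$, Corollary \ref{pieri} and induction
on $|\bn|$ finish the proof.
\end{proof}

\section{Invariant polynomials}

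Let $\cR\subset\Pol$ be the subalgebra of invariants. By Schur's lemma it has
the basis
$$y_\bm=\sum_f ff^*,\qquad\bm\in\Lambda_0,$$
where $f$ runs over an orthonormal basis of $\cP_\bm$. An element $\phi\in\cR$
acts on $\cP_\bn$ by a scalar $\phi(\bn)$. Clearly
\begin{equation}\label{tri}
T_F(y_\bm)=P_\bm*\id,\qquad y_\bm(\bn)\ge0,\qquad
y_\bm(\bn)=\delta_{\bm\bn}\quad\text{if }|\bn|\le|\bm|.
\end{equation}
We say that an element has bidegree $\le(j,k)$ if it lies in
$\sum_{j'\le j,\,k'\le k}\cP_{j'}\overline\cP_{k'}$. By (\ref{wick}), these
bounds add under multiplication. Let $\cR_{\le N}$ be the space of invariants of
bidegree $\le(N,N)$. The nodes $x(\bn)=(x_1(\bn),\ldots,x_r(\bn))$ are Zariski
dense in $\C^r$, so a polynomial is determined by its values there.

\begin{proposition}\label{sym}
Each $\phi(\bn)$ is a symmetric polynomial in $x(\bn)$. This identifies $\cR$
with $\C[x_1,\ldots,x_r]^{S_r}$, and $\cR_{\le N}$ with the symmetric
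polynomials of degree $\le N$.
\end{proposition}

\begin{proof}
By Proposition \ref{conv}, the value of $\sum_{|\bm|=k}\tau_\bm y_\bm$ at $\bn$
is the $k$-th elementary symmetric function of the numbers $\sigma_{ij}$,
$(i,j)\in\bn$. By Newton's identities, $\cR_{\le k}$ contains an element with
the values
$$\sum_{(i,j)\in\bn}\sigma_{ij}^k=\frac{t^{k(1-r)}}{1-q^{2k}}
\sum_{i=1}^r\bigl(t^{k(r-i)}-x_i(\bn)^k\bigr).$$
So every symmetric polynomial of degree $\le N$ comes from $\cR_{\le N}$. Both
spaces have dimension $\#\{\bm\in\Lambda_0:|\bm|\le N\}$.
\end{proof}

In particular, $Y=y_{\be_1}=\sum_\beta z_\beta z_\beta^*$ has the values
$Y(\bn)=\sum_{(i,j)\in\bn}\sigma_{ij}$. Put $\ad f=fY-Yf$. For $v\in V$, the
element $\ad^jv^*$ has bidegree $\le(j,j+1)$, and
\begin{equation}\label{ad}
P_\bn T_F(\ad^jv^*)P_{\bn+\be_i}=
\bigl(t^{1-r}x_i(\bn)\bigr)^jP_\bn T_F(v^*)P_{\bn+\be_i}.
\end{equation}
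Let $c_i(\bn)$ be the eigenvalue of
$\sum_\beta T_F(z_\beta)P_{\bn-\be_i}T_F(z_\beta^*)$ on $\cP_\bn$, with
$c_i(\bn)=0$ if $\bn-\be_i\notin\Lambda_0$.

\begin{proposition}\label{ci}
With $x=x(\bn)$,
\begin{equation}\label{cform}
c_i(\bn)=\frac{t^{1-r}}{1-q^2}\,(1-x_i)\prod_{j\ne i}\frac{x_i-tx_j}{x_i-x_j}.
\end{equation}
In particular, $c_i(\bn)>0$ whenever $\bn-\be_i\in\Lambda_0$.
\end{proposition}

\begin{proof}
The element $\sum_\beta z_\beta\,\ad^jz_\beta^*$ lies in $\cR_{\le j+1}$. By
(\ref{ad}), $\sum_lc_l(\bn)x_l^j$ is therefore a symmetric polynomial of degree
$\le j+1$. Expand the right hand side of
$$c_i(\bn)\prod_{j\ne i}(x_i-x_j)=\sum_lc_l(\bn)\prod_{j\ne i}(x_l-x_j)$$
in powers of $x_l$. It takes the form $Q(x_i;(x_j)_{j\ne i})$, where $Q$ is a
polynomial of degree $\le r$, independent of $i$ and symmetric in its last
$r-1$ arguments.

Now $c_r(\bn)=0$ if $n_r=0$, and $c_1(\bn)=0$ if $n_1=n_2$. The corresponding
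nodes are Zariski dense in the hyperplanes $x_r=1$ and $x_1=tx_2$. So
$Q(x_1;x_2,\ldots,x_r)$ is divisible by $(1-x_1)\prod_{j>1}(x_1-tx_j)$, and by
degree it is a constant multiple of this product. The constant is fixed by
$c_1(\be_1)=1$.
\end{proof}

\begin{lemma}\label{span}
Every morphism $\overline V\to\Pol$ is a linear combination of the morphisms
$v^*\mapsto\phi\,v^*\psi$ with $\phi,\psi\in\cR$.
\end{lemma}

\begin{proof}
The module $\overline V$ occurs in $\cP_\bm\overline\cP_\bn$ at most once, and
only if $\bn=\bm+\be_i$. Let $d_N$ be the number of pairs $(\bm,i)$ with
$|\bm|=N$ and $\bm+\be_i\in\Lambda_0$. The space $\mathcal M_N$ of morphisms
with values of bidegree $\le(N,N+1)$ has dimension at most $d_0+\ldots+d_N$, and
$$\sum_Nd_Nu^N=(1+u+\ldots+u^{r-1})\prod_{j=1}^r(1-u^j)^{-1}
=(1-u)^{-1}\prod_{j=1}^{r-1}(1-u^j)^{-1}.$$
This is the Hilbert series of the polynomials symmetric in $x_2,\ldots,x_r$.

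The space $\mathcal M_N$ contains the morphisms
$v^*\mapsto\sum_j\phi_j\,\ad^jv^*$ with $\phi_j\in\cR_{\le N-j}$. By (\ref{ad})
with $i=1$, and since $c_1(\bn+\be_1)\ne0$, such a morphism determines the
polynomial $\sum_j\phi_j(x)(t^{1-r}x_1)^j$. Every polynomial of degree $\le N$
symmetric in $x_2,\ldots,x_r$ arises in this way. So these morphisms fill
$\mathcal M_N$.
\end{proof}

Let $\Lambda$ be the compact set of sequences $\infty\ge n_1\ge\ldots\ge n_r\ge0$
with entries in $\mathbb Z_+\cup\{\infty\}$. With $q^\infty=0$, the map
$\bn\mapsto x(\bn)$ embeds $\Lambda$ into $\C^r/S_r$.

\begin{lemma}\label{growth}
Let $\xi\in\C^r$ and $|y_\bm(\xi)|\le C^{1+|\bm|}$ for some $C$ and all
$\bm\in\Lambda_0$. Then $\xi$ is a permutation of $x(\bn)$ for some
$\bn\in\Lambda$.
\end{lemma}

\begin{proof}
By (\ref{tri}), a symmetric polynomial of degree $\le N$ may be prescribed
arbitrarily at the nodes with $|\bn|\le N$, and it is determined by these
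values. The polynomials $y'_\bm(x')=y_{(\bm,0)}(tx',1)$ in $r-1$ variables
satisfy the interpolation conditions (\ref{tri}) with $r-1$ in place of $r$. We
use nothing else, so we may argue by induction on $r$, the case $r=0$ being
trivial.

Put $\pi_n(x)=\prod_{i=1}^r\prod_{j=0}^{n-1}(1-q^{-2j}x_i)$ and
$n^r=(n,\ldots,n)$. The polynomial $\pi_n$ vanishes at the nodes with $n_r<n$.
Uniqueness of interpolation gives
$$y_{\bm+n^r}(x)=\frac{\pi_n(x)\,y_\bm(q^{-2n}x)}{\pi_n(x(\bm+n^r))}.$$
The denominator lies in $(0,1]$, so
\begin{equation}\label{shift}
|\pi_n(\xi)|\,|y_\bm(q^{-2n}\xi)|\le C^{1+|\bm|+rn}.
\end{equation}
If $\xi=0$ there is nothing to prove. If $\xi\ne0$ and no $\xi_i$ lies in
$q^{2\mathbb Z_+}$, then $\pi_n(\xi)\ne0$ and
$|\pi_{n+1}(\xi)/\pi_n(\xi)|\to\infty$. This contradicts (\ref{shift}) with
$\bm=0$.

So there is a least $n\ge0$ such that some coordinate, say $\xi_r$, equals
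$q^{2n}$. Then $\pi_n(\xi)\ne0$. By (\ref{shift}) with $m_r=0$, the point
$\xi'=q^{-2n}t^{-1}(\xi_1,\ldots,\xi_{r-1})$ satisfies the hypothesis for the
polynomials $y'_\bm$. By induction it corresponds to some $\bn'$, and then $\xi$
corresponds to $(\bn',0)+n^r$.
\end{proof}

\section{The algebra of continuous functions}

In this section representations are $*$-representations by bounded operators.
Let $\delta:\Pol\to\Pol\otimes C(K)_q$ be the coaction (A5).

\begin{lemma}
For every $f\in\Pol$, the supremum $\|f\|$ of $\|\pi(f)\|$ over all
representations $\pi$ is finite.
\end{lemma}

\begin{proof}
By (\ref{low}), $\|\pi(z)\|^2=(1-q^2)^{-1}$ for every non-zero unital $\pi$.
Apply this to $(\pi\otimes\id)\delta$. One has
$\delta z=\sum_\beta z_\beta\otimes u_\beta$ with linearly independent
$u_\beta\in C(K)_q$. Slicing by bounded functionals dual to the $u_\beta$ bounds
each $\|\pi(z_\beta)\|$ independently of $\pi$.
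\end{proof}

Let $\cA$ be the completion of $\Pol$ in this norm. By universality $\delta$
extends to $\cA$. By (A5), the projection $\Pol\to\cR$ extends to a faithful
conditional expectation $\E$ of $\cA$ onto the closure $\overline\cR$ of $\cR$.

For $\bn\in\Lambda_0$ put $D(\bn)=\tr(P_\bn K_{-2\rho})$. By (A4), the state
\begin{equation}\label{omega}
\omega_\bn(f)=\tr\bigl(P_\bn T_F(f)K_{-2\rho}\bigr)/D(\bn)
\end{equation}
is invariant. Hence $\omega_\bn(f)=(\E f)(\bn)$ for all $f\in\cA$.

\begin{theorem}\label{fock}
One has $\|\pi(f)\|\le\|T_F(f)\|$ for every representation $\pi$ and every
$f\in\Pol$. Moreover, $\overline\cR=C(\Lambda)$.
\end{theorem}

\begin{proof}
Consider the positive map $\Theta(f)=\sum_\beta z_\beta fz_\beta^*$ on $\cA$. It
has norm $\|Y\|$, it preserves $\cR$, and
\begin{equation}\label{theta}
\Theta(\phi)(\bn)=\sum_ic_i(\bn)\phi(\bn-\be_i),\qquad\phi\in\overline\cR.
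\end{equation}
The invariant $\Theta^N(1)$ lies in $\cP_N\overline\cP_N$, so by (\ref{tri})
$$\Theta^N(1)=\sum_{|\bm|=N}\Theta^N(1)(\bm)\,y_\bm.$$
Since $\sum_ic_i(\bn)=Y(\bn)\ge\sigma_{11}=1$ for $\bn\ne0$, induction on $N$
shows that all these coefficients are at least 1. Therefore
$0\le y_\bm\le\|Y\|^{|\bm|}$ in $\cA$.

A character of $\overline\cR$ restricts to evaluation at a point $\xi\in\C^r$.
By the last inequality and Lemma \ref{growth}, $\xi$ comes from $\Lambda$.
Conversely, $T_F$ provides a character for each point of the dense subset
$\Lambda_0$. So $\overline\cR=C(\Lambda)$.

Let $f\in\cA$ and $T_F(f)=0$. By (\ref{omega}), $\E(f^*f)$ vanishes on
$\Lambda_0$, hence on $\Lambda$. As $\E$ is faithful, $f=0$. So $T_F$ is
injective on $\cA$, and therefore isometric.
\end{proof}

From now on $\omega_\bn(f)=(\E f)(\bn)$ for all $\bn\in\Lambda$. These states are
the limits of the normalized q-traces (\ref{omega}).

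\section{Finite functions on the boundary strata}

Let $\Lambda_k\subset\Lambda$ consist of the sequences with exactly $k$ infinite
entries. Its closure is $\Lambda_{\ge k}=\Lambda_k\cup\ldots\cup\Lambda_r$, and
its points are isolated in this closure. In the classical matrix ball the $x_i$
are the eigenvalues of $1-\mathbf{zz}^*$, so $\Lambda_k$ corresponds to the
$k$-th boundary orbit.

Let $J_k\subset\cA$ be the closed ideal generated by the functions
$\phi\in C(\Lambda)$ that vanish on $\Lambda_{\ge k}$, and put $\cA_k=\cA/J_k$.
In particular, $\cA_0=\cA$. The generators of $J_k$ are invariant, so $\delta$
and $\E$ descend to $\cA_k$. By (A5), $\E$ is faithful there.

Let $g\in\Pol$ be a combination of words of length $\le l$ in
$z_\beta,z_\beta^*$. By Corollary \ref{pieri},
\begin{equation}\label{prop}
P_{\bn'}T_F(g)P_\bn=0\qquad\text{if }\max_i|n_i'-n_i|>l.
\end{equation}

\begin{lemma}\label{ideal}
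$\E(J_k)$ consists of the functions that vanish on $\Lambda_{\ge k}$. Hence
$\E(\cA_k)=C(\Lambda_{\ge k})$.
\end{lemma}

\begin{proof}
Let $k\ge1$, let $f,g\in\Pol$, and let $\phi$ vanish on $\Lambda_{\ge k}$. For
$\bn\in\Lambda_0$, (\ref{prop}) bounds $|\omega_\bn(f\phi g)|$ by $\|f\|\,\|g\|$
times the maximum of $|\phi|$ at distance $\le l$ from $\bn$. This tends to zero
as $n_k\to\infty$. So $\E(f\phi g)$ vanishes on $\Lambda_{\ge k}$.
\end{proof}

For $\bn\in\Lambda_k$ let $p_\bn\in\cA_k$ be the characteristic function of
$\{\bn\}$. The {\it finite functions on the $k$-th stratum} are the elements of
$$\cD_k=\sum_{\bn,\bn'\in\Lambda_k}p_\bn\,\Pol\,p_{\bn'}\subset\cA_k.$$

\begin{proposition}
$\cD_k$ is a $\Uk$-module $*$-algebra and a $\Pol$-bimodule. Its invariants are
the finitely supported functions on $\Lambda_k$.
\end{proposition}

\begin{proof}
Let $\chi_N\in C(\Lambda)$ be the characteristic function of $\{n_{k+1}\le N\}$,
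with $\chi_N=1$ if $k=r$. In $\cA_k$ it is a finite sum of the $p_\bn$. By
(\ref{prop}) and Theorem \ref{fock},
\begin{equation}\label{chi}
g\chi_N=\chi_{N+l}\,g\chi_N.
\end{equation}
Given $\bn$, choose $\phi\in\cR$ with $\phi\chi_{N+l}=p_\bn\chi_{N+l}$ in
$\cA_k$. Then $fp_\bn g\chi_N=f\phi g\chi_N$ for $f\in\Pol$, and this lies in
$\cD_k$ by (\ref{chi}). So $\cD_k$ is a left $\Pol$-module and is closed under
products. It is clearly stable under $*$ and $\Uk$. Finally,
$\E(p_\bn gp_{\bn'})=p_\bn\E(g)p_{\bn'}$.
\end{proof}

Note that $p_0\in\cD_0$ is the vacuum projection $f_0$, and
$p_\bn=\sum_fff_0f^*$ over an orthonormal basis of $\cP_\bn$. So
$\cD_0=\Pol\,f_0\,\Pol$ is the algebra of finite functions of \cite{SSV,SV2}.

\section{Covariant integrals}

Let $\mathcal F$ be $\Pol$ or $\cD_k$. Let $\lambda\in\mathbb R$ and
$s=q^{2\lambda}$. A {\it $\lambda$-covariant integral} is a $\Uk$-invariant
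linear functional $\nu$ on $\mathcal F$ such that
\begin{equation}\label{cov}
\nu(zf)=q^{2\lambda-2}\,\nu(fz),\qquad f\in\mathcal F.
\end{equation}
It is non-negative if $\nu(f^*f)\ge0$ for all $f$, and positive if
$\nu(f^*f)>0$ for $f\ne0$.

Only the component of $f$ of weight $-\alpha_0$ matters in (\ref{cov}). So for
$\lambda=0$ the condition says that $\nu(zf-(K_0f)z)=0$. By Proposition
\ref{inner} this is $E_0$-invariance. For a real functional $F_0$-invariance
follows by conjugation, and we recover the invariant integrals of \cite{SSV}.

\begin{lemma}\label{trace}
For an invariant functional $\nu$ on $\mathcal F$ put
$B(v,f)=\nu(vf)-s\,\nu(f\cdot(K_{-2\rho}v))$, $v\in V$. The following are
equivalent:

(i) $\nu$ is $\lambda$-covariant;

(ii) $B=0$;

(iii) $\sum_\beta B(z_\beta,\varphi(z_\beta^*))=0$ for every morphism
$\varphi:\overline V\to\mathcal F$.
\end{lemma}

\begin{proof}
For $\xi\in\Uk$, invariance gives $\nu((\xi v)f)=\nu(v\cdot S(\xi)f)$ and
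$\nu(f\cdot\xi v)=\nu((S^{-1}(\xi)f)v)$. Together with (A4) this yields
$B(\xi v,f)=B(v,S(\xi)f)$. Condition (i) says that $B(z,\cdot)=0$, and $z$
generates $V$. So (i) is equivalent to (ii). Also $B$ is a morphism
$V\otimes\mathcal F\to\C$, so it is zero if it vanishes on the invariants. These
are the elements $\sum_\beta z_\beta\otimes\varphi(z_\beta^*)$.
\end{proof}

For $\bn\in\Lambda_k$ we adopt the following conventions. The sums $|\bn|$ and
$\gamma_\bn$ run over $i>k$ only. For $i\le k$ we put $\bn\pm\be_i=\bn$ and
$c_i(\bn)=t^{1-i}/(1-q^2)$. For $i>k$ we define $c_i(\bn)$ by (\ref{cform}), with
$x_1=\ldots=x_k=0$; it is positive if $\bn-\be_i\in\Lambda$. Finally,
$$W(\bn)=\prod_{\alpha\in\Phi_c,\ \alpha\perp\gamma_1,\ldots,\gamma_k}
\bigl(1-q^{2(\gamma_\bn+\rho,\alpha)}\bigr).$$
The function $W$ lies between two positive constants. For $k=0$, Weyl's formula
gives
\begin{equation}\label{weyl}
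D(\bn)=q^{-(2\rho,\gamma_\bn)}W(\bn)/W(0).
\end{equation}

\begin{lemma}\label{updown}
For $\phi\in C(\Lambda)$ and $\bn\in\Lambda_k$,
\begin{align*}
\omega_\bn\Bigl(\sum_\beta z_\beta\,\phi\,z_\beta^*\Bigr)
&=\sum_ic_i(\bn)\,\phi(\bn-\be_i),\\
\omega_\bn\Bigl(\sum_\beta z_\beta^*\,\phi\,(K_{-2\rho}z_\beta)\Bigr)
&=\sum_iq^{-(2\rho,\gamma_i)}\frac{W(\bn+\be_i)}{W(\bn)}\,
c_i(\bn+\be_i)\,\phi(\bn+\be_i).
\end{align*}
Terms whose argument is outside $\Lambda$ are omitted.
\end{lemma}

\begin{proof}
Let $k=0$. The first formula is (\ref{theta}). For the second, use
$T_F(K_{-2\rho}z_\beta)K_{-2\rho}=K_{-2\rho}T_F(z_\beta)$ and cyclicity of the
trace. The left hand side, multiplied by $D(\bn)$, becomes
$$\tr\Bigl(T_F(\phi)K_{-2\rho}\sum_\beta T_F(z_\beta)P_\bn T_F(z_\beta^*)\Bigr)
=\sum_i\phi(\bn+\be_i)D(\bn+\be_i)c_i(\bn+\be_i).$$
Now apply (\ref{weyl}).

For $k\ge1$, pass to the limit along $(kN,\ldots,2N,N,n_{k+1},\ldots,n_r)$ as
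$N\to\infty$. Then $x_i/x_j\to0$ for $i\le k$, $i<j$. So (\ref{cform}) tends to
$c_i(\bn)$ as defined above. The factors of $W$ with $\alpha$ not orthogonal to
all of $\gamma_1,\ldots,\gamma_k$ tend to 1.
\end{proof}

\begin{theorem}\label{main}
A non-zero $\lambda$-covariant integral on $\cD_k$ exists if and only if $k=0$,
or $k\ge1$ and $\lambda=\lambda_k$. It is then a constant multiple of
\begin{equation}\label{int}
\int f\,d\nu_{k,\lambda}=\sum_{\bn\in\Lambda_k}
q^{2\lambda|\bn|-(2\rho,\gamma_\bn)}\,W(\bn)\,\omega_\bn(f),
\end{equation}
and this integral is positive.
\end{theorem}

\begin{proof}
The invariant functionals on $\cD_k$ are the sums
$\nu=\sum_{\bn\in\Lambda_k}w(\bn)\omega_\bn$ with arbitrary coefficients
$w(\bn)$. By semisimplicity, a morphism $\overline V\to p_\bn\Pol\,p_{\bn'}$
lifts to $\Pol$. By Lemma \ref{span} it is then a multiple of
$v^*\mapsto p_\bn v^*p_{\bn'}$. So, by Lemmas \ref{trace} and \ref{updown},
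$\nu$ is $\lambda$-covariant if and only if for all $\bn,\bn'\in\Lambda_k$
$$w(\bn')\sum_{i:\,\bn+\be_i=\bn'}c_i(\bn')=
s\,w(\bn)\,\frac{W(\bn')}{W(\bn)}
\sum_{i:\,\bn+\be_i=\bn'}q^{-(2\rho,\gamma_i)}c_i(\bn').$$
The sums are empty except in two cases.

If $\bn'=\bn+\be_i$ with $i>k$, we may cancel $c_i(\bn')>0$. The resulting
equations say precisely that $w$ is proportional to the weight in (\ref{int}).

If $\bn'=\bn$ and $k\ge1$, then by (\ref{rho}) the equation reads
$$w(\bn)\sum_{i=1}^kt^{1-i}=w(\bn)\,s\,q^{-2(p-1)}\sum_{i=1}^kt^{i-1}.$$
For $w\ne0$ it holds exactly when $s=q^{2(p-1)}t^{1-k}$, that is,
$\lambda=\lambda_k$.

Finally, let $0\ne f\in\cD_k$. Since $\E$ is faithful on $\cA_k$, the function
$\E(f^*f)$ on $\Lambda_k$ is non-negative and non-zero. This proves positivity.
\end{proof}

For $k=0$ the integral (\ref{int}) is
$W(0)\tr\bigl(T_F(f)\,q^{2\lambda\deg}K_{-2\rho}\bigr)$, and $\lambda=0$ gives
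\cite[Theorem 9.2]{SSV}. Since $\lambda_k>0$, no boundary stratum carries an
invariant integral. For $r\times(r+b)$ matrices, $\lambda_k=2r+b-k$, and for
$k\ge1$ the weight in (\ref{int}) is proportional to
$$\prod_{i>k}q^{2(2i-k-1)n_i}\prod_{k<i<j}\bigl(1-q^{2(n_i-n_j+j-i)}\bigr)^2
\prod_{i>k}\prod_{l=1}^b\bigl(1-q^{2(n_i+r-i+l)}\bigr).$$

We turn to integrals of polynomials. Put
$(s)_\bm=\prod_{(i,j)\in\bm}(1-s\sigma_{ij})$.

\begin{lemma}\label{fk}
Let $\nu$ be a $\lambda$-covariant integral on $\Pol$. Then
$(s)_\bm\,\nu(g^*f)=\nu(1)\langle f,g\rangle$ for all $f\in\cP$, $g\in\cP_\bm$.
\end{lemma}

\begin{proof}
By Schur's lemma, $\nu(g^*f)=\kappa_\bm\langle f,g\rangle$ for some constants
$\kappa_\bm$. Let $f\in\cP_\bn$ and $g\in\cP_{\bn+\be_i}$ be weight vectors whose
weights differ by $\alpha_0$, so that $zf$ and $g$ have the same weight. By the
conjugate of (\ref{low}), by (\ref{cov}) and by (A1),
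$$\nu(g^*zf)-\kappa_\bn\langle zf,g\rangle=\nu(z(K_0g)^*f)
=s\,\nu(g^*(K_0f)z)=s\,\nu(g^*\mu\Psi(z\otimes f)).$$
Corollary \ref{pieri} turns this into
$\bigl((1-s\sigma_{i,n_i+1})\kappa_{\bn+\be_i}-\kappa_\bn\bigr)\langle zf,g\rangle=0$.
Since $z\otimes\cP_\bn$ generates $V\otimes\cP_\bn$ and $c_i(\bn+\be_i)\ne0$, we
can choose $f,g$ with $\langle zf,g\rangle\ne0$. Now use induction on $|\bm|$.
\end{proof}

\begin{theorem}\label{range}
A non-zero non-negative $\lambda$-covariant integral on $\Pol$ exists if and only
if
$$\lambda\in(p-1,\infty)\cup\{\lambda_1,\ldots,\lambda_r\}.$$
It is unique up to a constant. It is given by (\ref{int}), with $k=0$ if
$\lambda>p-1$, and with the index $k$ if $\lambda=\lambda_k$.
\end{theorem}

\begin{proof}
{\it Existence.} By (\ref{rho}), the weights in (\ref{int}) for $k=0$ are
summable if and only if $\lambda>p-1$. For $k\ge1$ and $\lambda=\lambda_k$ they
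equal $W(\bn)\prod_{i>k}t^{(2i-k-1)n_i}$, so they are summable. In these cases
(\ref{int}) is a bounded non-negative invariant functional on $\cA$. Let
$f\in\Pol$ and apply (\ref{cov}) to $f\chi_N\in\cD_k$. By (\ref{chi}),
$\omega_\bn(zf\chi_N)=\omega_\bn(zf)$ and $\omega_\bn(f\chi_Nz)=\omega_\bn(fz)$
for each $\bn\in\Lambda_k$ and all large $N$. Dominated convergence gives
(\ref{cov}) for $f$.

{\it Uniqueness.} Let $\nu\ne0$ be non-negative and $\lambda$-covariant. Then
$\nu(1)>0$, and we normalize $\nu(1)=1$. By Lemma \ref{fk}, no $(s)_\bm$
vanishes. By Lemmas \ref{trace} and \ref{fk},
\begin{equation}\label{mom}
\nu(y_\bm)=s^{|\bm|}\sum_f\nu(f^*\cdot K_{-2\rho}f)=s^{|\bm|}D(\bm)/(s)_\bm.
\end{equation}
These numbers determine $\nu$.

{\it Boundedness.} The products $(s)_\bm$ are bounded away from zero, so
(\ref{mom}) gives $|\nu(y_\bm)|\le C_1^{1+|\bm|}$. By interpolation and
Corollary \ref{pieri},
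$$Yy_\bm=Y(\bm)\,y_\bm+\sum_i\sigma_{i,m_i+1}\,y_\bm(\bm+\be_i)\,y_{\bm+\be_i}.$$
Hence $Y^N=\sum_{|\bm|\le N}a_\bm y_\bm$ with $a_\bm\ge0$. Evaluation at $\bm$
gives $a_\bm\le\|Y\|^N$. Thus $\nu(Y^N)\le C^N$ for some $C$ and all $N\ge1$.

By Lemma \ref{trace} and its conjugate, for each $f\in\Pol$ there is
$f'\in\Pol$ with $\nu(gf)=\nu(f'g)$ for all $g$. By the Schwarz inequality,
$$\nu(f^*Y^Nf)=\nu(f'f^*Y^N)\le C_f\,\nu(Y^{2N})^{1/2}\le C_f\,C^N.$$
If $\nu(f^*f)=1$, repeated use of the same inequality gives
$\nu(f^*Yf)^N\le\nu(f^*Y^Nf)$ for $N=2^j$. Hence $\nu(f^*Yf)\le C$. As
$Y=\sum z_\beta z_\beta^*$, the GNS representation of $\nu$ is by bounded
operators. So $\nu$ extends to a state of $\cA$, and (\ref{cov}) holds on $\cA$.

{\it Necessity.} We have $\nu=\nu\circ\E$. By Theorem \ref{fock},
$\nu=\int_\Lambda\omega_\bn\,dw(\bn)$ for a probability measure $w$. Take the
least $k$ with $w(\Lambda_k)>0$. By Lemma \ref{ideal}, $\nu$ descends to $\cA_k$.
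Its restriction to $\cD_k$ is non-zero and $\lambda$-covariant. If $k\ge1$,
Theorem \ref{main} gives $\lambda=\lambda_k$. If $k=0$, it shows that the weights
in (\ref{int}) are summable, so $\lambda>p-1$.
\end{proof}

\section{The Shilov boundary}

The set $\Lambda_r$ is a single point, so the invariants of $\cA_r$ are the
constants. The corresponding state $\nu$ of $\cA_r$ is the $\lambda$-covariant
integral with $\lambda=\lambda_r=d/r$.

\begin{theorem}\label{shilov}
The quotient map $\cA\to\cA_r$ is completely isometric on $\cP$, and no proper
quotient of $\cA_r$ has this property. Thus $\cA_r$ is the $C^*$-envelope of the
algebra of holomorphic polynomials.
\end{theorem}

\begin{proof}
Let $s=q^{2d/r}$. Then $s\sigma_{ij}\le q^{2(1+b)}<1$, so $(s)_\bm>0$. Let $H^2$
be the closure of $\cP$ in the GNS space of $\nu$, and $M_g$ the left
multiplication by $g\in\cP$ in $H^2$. By Lemma \ref{fk}, the vectors
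$(s)_\bm^{1/2}f$, with $f$ in orthonormal bases of the $\cP_\bm$, form an
orthonormal basis $\{g_j\}$ of $H^2$. Define
$$U:\cP\to H^2\otimes\mathcal H,\qquad
U\xi=\sum_jg_j\otimes s^{\deg/2}\,T_F(g_j^*)\xi.$$
The sum is finite. By Proposition \ref{conv} with $u=-s$, the operator
$G=\sum(s)_\bm P_\bm$ equals $\id*(s^{\deg}\uS)$. Therefore
$$U^*U=G*s^{\deg}=\id*\bigl(s^{\deg}(\uS*\id)\bigr)=\id*P_0=\id.$$
So $U$ extends to an isometry of $\mathcal H$. Expanding $gg_j$ in the basis
$\{g_j\}$ gives $(M_g^*\otimes1)U=UT_F(g^*)$. Hence
$$T_F(g)=U^*(M_g\otimes1)U,\qquad g\in\cP.$$
The operators $M_g$ are restrictions of a representation of $\cA_r$. So the Fock
norm of any matrix over $\cP$ is at most its norm over $\cA_r$. By Theorem
\ref{fock}, this proves the first claim.

Now let $\cA_r\subset B(L)$, and let $J$ be an ideal such that
$\cA_r\to\cA_r/J$ is completely isometric on $\cP$. Arveson's extension theorem
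\cite{Pa} gives a unital completely positive map $\Gamma:\cA_r\to B(L)$ that
annihilates $J$ and fixes $\cP$. By (A4), the elements
$\sum z_\beta z_\beta^*$ and $\sum q^{(2\rho,\beta)}z_\beta^*z_\beta$ are
invariant. So they are constants in $\cA_r$, and $\Gamma$ fixes them. Hence the
Schwarz inequalities $\Gamma(z_\beta z_\beta^*)\ge z_\beta z_\beta^*$ and
$\Gamma(z_\beta^*z_\beta)\ge z_\beta^*z_\beta$ are all equalities. Thus every
$z_\beta$ lies in the multiplicative domain of $\Gamma$ \cite{Pa}. It follows
that $\Gamma=\id$ and $J=0$.
\end{proof}

\section{Concluding notes}

For $q=1$, the measures on the boundary orbits were studied by Arazy and
Upmeier \cite{AU}, and the set in Theorem \ref{range} is the range of
subnormality of the multiplication operators \cite{AZ}. Lemma \ref{fk} is a
q-analogue of the Faraut--Kor\'anyi formula \cite{FK}. For square matrices it is
due to Shklyarov and Zhang \cite{SZ}.

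By Proposition \ref{sym}, the $y_\bm$ are normalized interpolation Macdonald
polynomials of Knop and Sahi \cite{Kn,Sa}. The two recursions in the proof of
Lemma \ref{growth} come from that theory. Eigenvalue formulas of this kind were
obtained in \cite{BKV} for square matrices, and in \cite{LSS} for quantum Weyl
algebras of square, symmetric and skew-symmetric matrices. The invariants in
general type are studied in \cite[\S3.5.7]{V}.

The Gram operator in Lemma \ref{nich} is that of Bo\.zejko and Speicher
\cite{BS}. The last step of Theorem \ref{fock} is the familiar argument of
gauge-invariant uniqueness theorems. Dilations were already used for the maximum
principle in \cite{BGT}, and our isometry $U$ is modelled on the Poisson
transform of \cite{Po}.

Giselsson \cite{G} also lists all irreducible representations in the case of
square matrices. Theorem \ref{fock} shows that in every type they are weakly
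contained in $T_F$, but we do not obtain such a list.

\section*{Appendix. Braidings and the compact quantum group}

For (A1), (A2) and (A4) see \cite{CP,L}; for (A3) see \cite{AS}; for (A5) see
\cite[Chapter 2]{NT}. Modules are sums of finite dimensional weight
$\Uk$-modules.

\smallskip
{\bf (A1)} The braiding $\check R_{X,Y}:X\otimes Y\to Y\otimes X$ is the
universal R-matrix of $\Uk$ followed by the flip. The R-matrix is formula (A1.6)
of \cite{SSV} with the product taken over $\Phi_c$ and with the Cartan factor of
$\mathfrak g$. For vectors $v,w$ of weights $\eta,\zeta$, one has
$\check R(v\otimes w)=q^{-(\eta,\zeta)}w\otimes v$ if $v$ is a highest or $w$ a
lowest weight vector. Put $\Psi_{X,Y}=\check R_{Y,X}^{-1}$. In particular,
$\Psi(z\otimes f)=K_0f\otimes z$. We write $\Psi_i$ for $\Psi$ acting on the
factors $i,i+1$ of $V^{\otimes N}$, and $\Psi_w$ for the product of the $\Psi_i$
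along a reduced word of $w\in S_N$.

{\bf (A2)} Let $w_0\in S_N$ be the longest element. Then $\Psi_{w_0}^2$ acts on
the isotypic component of $V^{\otimes N}$ with highest weight $\eta$ by
$q^{(\eta,\eta+2\rho_c)-N(\gamma_1,\gamma_1+2\rho_c)}$. In a suitable basis of
$V$, the entries of $\Psi_{V,V}$ are Laurent polynomials in $q^{1/2}$, and
$\Psi_{V,V}$ is the flip at $q=1$.

{\bf (A3)} Let $\mathfrak S_N=\sum_{w\in S_N}\Psi_w$, and let
$\mathrm{Sh}_{jk}$ be the sum of $\Psi_w$ over the shortest representatives of
$(S_j\times S_k)\backslash S_{j+k}$. The Nichols algebra
$\bigoplus_NV^{\otimes N}/\ker\mathfrak S_N$ is a graded braided Hopf algebra.
Its comultiplication $\uD$ is induced by the $\mathrm{Sh}_{jk}$. Its antipode is
a morphism and satisfies $\uS*\id=P_0$, $\uS\mu=\mu\Psi(\uS\otimes\uS)$ and
$\uD\,\uS=(\uS\otimes\uS)\Psi\uD$.

{\bf (A4)} In $\Uk$ one has $S^2(\xi)=K_{-2\rho}\xi K_{2\rho}$. Consequently,
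$T\mapsto\tr(TK_{-2\rho})$ is invariant on the endomorphisms of a finite
dimensional module. Also, the vectors $\sum z_\beta\otimes z_\beta^*$ and
$\sum z_\beta^*\otimes K_{2\rho}z_\beta$ are invariant.

{\bf (A5)} The unitary $\Uk$-modules with weights in the root lattice of
$\mathfrak g$ are the representations of a compact quantum group, with
$C^*$-algebra $C(K)_q$. It is coamenable: the Haar state $h$ is faithful and the
counit is bounded. The action of $\Uk$ on $\Pol$ corresponds to a
$*$-homomorphism $\delta:\Pol\to\Pol\otimes C(K)_q$, and $(\id\otimes h)\delta$
is the projection onto the invariants. Suppose that $\delta$ extends to a
$C^*$-completion of a quotient of $\Pol$, with the minimal tensor product. The
extension is injective, because the counit is bounded. Hence the conditional
expectation $(\id\otimes h)\delta$ is faithful.

\end{document}
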